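\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\title{A short proof that $(12)$ generates a free quadri-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{\indent Definition}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\par\medskip}

\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\Quad}{\mathbf{Quad}}
\newcommand{\Dend}{\mathbf{Dend}}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}

\maketitle

ABSTRACT. Aguiar and Loday conjectured that the permutation $(12)$ generates a free quadri-subalgebra of $\FQSym$. Proofs are due to Foissy, to Vong, and to Hivert and Pilaud. We give a short proof, over any field, which uses only the definitions. A change of basis turns the nine axioms into a single rewriting rule, and for a suitable order on the letters a normal monomial can be read off from the smallest permutation in its expansion. The dimensions of the operad of quadri-algebras, its koszulity and its embedding into $\Dend\otimes\Dend$ follow.\\

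AMS CLASSIFICATION. 17A30; 17A50; 18M70; 05A05.

\tableofcontents

\section*{Introduction}

The shuffles of two words fall into four classes, according to the origin of their first letter and of their last letter. The shuffle product is therefore a sum of four products $\nwarrow$, $\swarrow$, $\searrow$, $\nearrow$. They satisfy nine relations, which Aguiar and Loday took as the axioms of quadri-algebras. One of their examples is the algebra of permutations $\FQSym$, and they conjectured that its quadri-subalgebra generated by $(12)$ is free \cite[Conjecture 4.9]{AL}. We know of three earlier proofs.
\begin{itemize}
\item Foissy \cite{Foissy} identifies the operad $\Quad$ of quadri-algebras, by Koszul duality, with the white Manin square of the dendriform operad $\Dend$, and regards it as a suboperad of $\Dend\otimes\Dend$. He then uses the freeness of two dendriform structures on $\FQSym$, which comes from a rigidity theorem. The embedding is the delicate step: in general, the suboperad generated in arity $2$ in a tensor product of quadratic operads need not be quadratic (see \cite{KS} for an example with symmetric operads).
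\item Vong \cite{Vong} gives a combinatorial proof, based on evaluation trees.
\item Hivert and Pilaud \cite{HP} introduce a second, ``tidy'', operad, which acts on permutations by the lexicographically smallest terms of the four products. They obtain normal forms for both operads from their Koszul duals, prove freeness in the tidy case by means of cuts of permutations, and transfer it by triangularity.
\end{itemize}
The last two methods also apply to larger quadri-algebras of permutations, which we do not consider.

We keep the plan of the combinatorial proofs \cite{Vong,HP}: find a spanning family of monomials whose images have distinct leading terms. The use of cuts is borrowed from \cite{HP}, and the separation of odd and even letters from \cite{Foissy}. Normal forms for $\Quad$, in the usual four products, were found by Madariaga \cite{Madariaga} through a Gr\"obner basis computation. Our contribution consists of two choices, which make the plan almost immediate.
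\begin{itemize}
\item We replace the four products by partial sums $*_S$, indexed by the subsets $S$ of the set of the two ends of a word. This imitates the familiar presentation of dendriform algebras by $\prec$ and $\prec+\succ$. The nine axioms become one rule: $(a*_Sb)*_Tc$ can be rebracketed whenever $S\subseteq T$.
\item We order the letters by $\cdots\lhd 5\lhd 3\lhd 1\lhd 2\lhd 4\lhd 6\lhd\cdots$. One formula then gives the smallest term of every $*_S$, and two cuts of a permutation always have nested types $S\subseteq T$.
\end{itemize}
The same inclusion thus occurs on both sides, and this is the whole proof. It needs no auxiliary operad, no Koszul duality, no confluence check, no dimension formula, and no case distinction between the products.

The first section contains the definitions and the change of basis. The conjecture is proved in the second (Theorem \ref{main}). The last section, on which the proof does not depend, recovers the known properties of $\Quad$ and shows that $(12)$ can be replaced by any element of the augmentation ideal which is not a multiple of $(1)$.\\

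{\bf Notations.} \begin{enumerate}
\item Vector spaces are over an arbitrary field $K$.
\item A permutation $\alpha\in\Sym_n$ is identified with the word $\alpha(1)\ldots\alpha(n)$. The word $\alpha[k]$ is obtained by adding $k$ to each letter.
\item The two ends of a word are called $L$ (first position) and $R$ (last position). The letters $S,T,U,V$ stand for subsets of $\{L,R\}$.
\end{enumerate}

\section{Reminders on quadri-algebras}

\subsection{Definition and example of $\FQSym$}

\begin{defi}\label{quadri}
A quadri-algebra \cite{AL} is a vector space with four bilinear products $\nwarrow$, $\swarrow$, $\searrow$, $\nearrow$ which satisfy the following $3\times3$ array of identities:
{\small\begin{align*}
(a\nwarrow b)\nwarrow c&=a\nwarrow(b\star c),&(a\nearrow b)\nwarrow c&=a\nearrow(b\leftarrow c),&(a\uparrow b)\nearrow c&=a\nearrow(b\rightarrow c),\\
(a\swarrow b)\nwarrow c&=a\swarrow(b\uparrow c),&(a\searrow b)\nwarrow c&=a\searrow(b\nwarrow c),&(a\downarrow b)\nearrow c&=a\searrow(b\nearrow c),\\
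(a\leftarrow b)\swarrow c&=a\swarrow(b\downarrow c),&(a\rightarrow b)\swarrow c&=a\searrow(b\swarrow c),&(a\star b)\searrow c&=a\searrow(b\searrow c).
\end{align*}}%
Here $\star$ is the sum of the four products, and:
\begin{align*}
{\leftarrow}&={\nwarrow}+{\swarrow},&{\rightarrow}&={\nearrow}+{\searrow},&
{\uparrow}&={\nwarrow}+{\nearrow},&{\downarrow}&={\swarrow}+{\searrow}.
\end{align*}
\end{defi}

{\bf Example.} Let $\FQSym_+=\bigoplus_{n\geq1}K\Sym_n$ be the augmentation ideal of $\FQSym$. For $\alpha\in\Sym_k$ and $\beta\in\Sym_l$, each of the four products of $\alpha$ and $\beta$ is the sum of the shuffles of the words $\alpha$ and $\beta[k]$ whose extreme letters have the following origins:
$$\begin{array}{c|c|c|c|c}
&\alpha\nwarrow\beta&\alpha\swarrow\beta&\alpha\searrow\beta&\alpha\nearrow\beta\\ \hline
\mbox{first letter}&\alpha&\beta[k]&\beta[k]&\alpha\\
\mbox{last letter}&\alpha&\alpha&\beta[k]&\beta[k]
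\end{array}$$
This is a quadri-algebra. Indeed, both sides of the identity in row $i$ and column $j$ are the sum of the shuffles of the three shifted words which start with a letter of the $i$-th word and end with a letter of the $j$-th.

\subsection{A change of basis}

In any quadri-algebra, we put:
\begin{align*}
*_\emptyset&={\star},&*_{\{L\}}&={\uparrow},&*_{\{R\}}&={\leftarrow},&*_{\{L,R\}}&={\nwarrow}.
\end{align*}
The original products are linear combinations of these, since ${\nearrow}={\uparrow}-{\nwarrow}$, ${\swarrow}={\leftarrow}-{\nwarrow}$ and ${\searrow}={\star}-{\uparrow}-{\leftarrow}+{\nwarrow}$. In $\FQSym_+$, the product $\alpha*_S\beta$ is the sum of the shuffles of $\alpha$ and $\beta[k]$ which carry a letter of $\alpha$ at each end belonging to $S$. There is no condition at the other ends.

\begin{prop}\label{rule}
If $S\subseteq T$, then in any quadri-algebra $(a*_Sb)*_Tc$ is a linear combination of the elements $a*_U(b*_Vc)$.
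\end{prop}

\begin{proof}
For $1\leq i,j\leq3$, add the identities of Definition \ref{quadri} which lie in the upper left $i\times j$ corner of the array. The left sides of these sums are:
$$\begin{array}{ccc}
(a\nwarrow b)\nwarrow c,\quad&(a\uparrow b)\nwarrow c,\quad&(a\uparrow b)\uparrow c,\\
(a\leftarrow b)\nwarrow c,\quad&(a\star b)\nwarrow c,\quad&(a\star b)\uparrow c,\\
(a\leftarrow b)\leftarrow c,\quad&(a\star b)\leftarrow c,\quad&(a\star b)\star c.
\end{array}$$
These are the nine elements $(a*_Sb)*_Tc$ with $S\subseteq T$. All terms of the right sides are bracketed to the right.
\end{proof}

\section{The quadri-algebra generated by $(12)$}

Let $F$ be the free quadri-algebra on one generator $x$, and let $\phi:F\longrightarrow\FQSym_+$ be the morphism sending $x$ to $(12)$. We have to show that $\phi$ is injective.

\subsection{Normal monomials}

\begin{defi}
A monomial is a formal expression built from $x$ with the four symbols $*_S$. Its degree is the number of occurrences of $x$. It is normal if it has no subexpression $(a*_Sb)*_Tc$ with $S\subseteq T$.
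\end{defi}

\begin{prop}\label{span}
The normal monomials span $F$.
\end{prop}

\begin{proof}
The monomials span $F$, and $x$ is normal. We show that a monomial $t=a*_Tb$ is, in $F$, a combination of normal monomials of the same degree. We use induction on $\deg t$ and, for fixed $\deg t$, on $\deg a$. By the first induction, we may assume that $a$ and $b$ are normal. If $t$ is not normal, then $a=c*_Sd$ with $S\subseteq T$. By Proposition \ref{rule}, $t$ is a combination of monomials $c*_U(d*_Vb)$, and $\deg c<\deg a$.
\end{proof}

\subsection{Smallest terms}\label{secsmall}

We order the letters by
$$\cdots\lhd5\lhd3\lhd1\lhd2\lhd4\lhd6\lhd\cdots,$$
and we compare words of the same length lexicographically for $\lhd$. Shifting by an even integer preserves this order.

\begin{defi}
A permutation in $\Sym_{2k}$, $k\geq1$, is split if its odd letters all precede its even letters. Let $u\in\Sym_{2k}$ and $v$ be split permutations, and let $S\subseteq\{L,R\}$. We write:
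\begin{itemize}
\item $v[2k]=v'v''$, where $v'$ consists of the odd letters and $v''$ of the even letters;
\item $u=p\,m\,q$, where $p$ is the first letter of $u$ if $L\in S$ and is empty otherwise, and $q$ is the last letter of $u$ if $R\in S$ and is empty otherwise.
\end{itemize}
We then put:
$$u\circ_Sv=p\,v'\,m\,v''\,q.$$
This permutation is again split. We attach a split permutation $w(t)$ to each monomial $t$ by $w(x)=(12)$ and $w(a*_Sb)=w(a)\circ_Sw(b)$.
\end{defi}

{\bf Examples.}
\begin{align*}
w(x\star x)&=(3124),&w(x\uparrow x)&=(1324),&w(x\leftarrow x)&=(3142),&w(x\nwarrow x)&=(1342).
\end{align*}

\begin{prop}\label{lead}
For any monomial $t$, $\phi(t)$ is $w(t)$ plus a linear combination of greater permutations.
\end{prop}

\begin{proof}
We use induction on $\deg t$, the case $t=x$ being clear. Let $t=a*_Sb$, $u=w(a)\in\Sym_{2k}$ and $v=w(b)$. Then $\phi(t)$ is $u*_Sv$ plus a combination of products $\alpha*_S\beta$, with $u\unlhd\alpha$, $v\unlhd\beta$ and $(\alpha,\beta)\neq(u,v)$.

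The terms of $u*_Sv$ are the words $p\,z\,q$, where $z$ runs over the shuffles of $m$ and $v'v''$. The letters of $v'$ are smaller than those of $m$, which are smaller than those of $v''$. So the smallest $z$ is $v'mv''$, and the smallest term of $u*_Sv$ is $w(t)$, with coefficient $1$.

Let $\gamma$ be a term of one of the other products $\alpha*_S\beta$. Writing $u$ and $v[2k]$ in the positions occupied in $\gamma$ by $\alpha$ and $\beta[2k]$, we obtain a term $\delta\neq\gamma$ of $u*_Sv$. The first difference between $\delta$ and $\gamma$ is the first difference between $u$ and $\alpha$, or between $v[2k]$ and $\beta[2k]$. Hence $w(t)\unlhd\delta\lhd\gamma$.
\end{proof}

\subsection{Cuts and freeness}\label{seccuts}

We say that $k$ is a \emph{cut} of a permutation $\sigma$, of \emph{type} $S$, if $\sigma=u\circ_Sv$ for some split permutations $u\in\Sym_{2k}$ and $v$. In this case $\sigma$ and $k$ determine $u$, $v$ and $S$. Indeed, $u$ and $v[2k]$ are the subwords of $\sigma$ formed by the letters $\leq2k$ and $>2k$; and, as $v'$ and $v''$ are nonempty, $S$ is the set of ends of $\sigma$ which carry a letter $\leq2k$. We need two observations.
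\begin{itemize}
\item[(A)] \emph{If $j\leq k$ are cuts of $\sigma$, of types $S$ and $T$, then $S\subseteq T$.} For a letter $\leq2j$ is $\leq2k$.
\item[(B)] \emph{If $\sigma=u\circ_Tv$ with $u\in\Sym_{2k}$, any cut $j<k$ of $\sigma$ is a cut of $u$, of the same type.} To see this, write $\sigma=u_0\circ_Sv_0$ with $u_0\in\Sym_{2j}$, and erase the letters $>2k$ of $\sigma$. This gives $u=u_0\circ_Sv_1$, where $v_1$ is the split permutation formed by the letters $\leq2(k-j)$ of $v_0$.
\end{itemize}

\begin{prop}\label{inj}
If $t=a*_Tb$ is normal, then $\deg a$ is the smallest cut of $w(t)$. Consequently, $w$ is injective on normal monomials.
\end{prop}

\begin{proof}
We use induction on $\deg t$. By definition, $\deg a$ is a cut of $w(t)$, of type $T$. Suppose that $w(t)$ has a cut $j<\deg a$, of type $S$. By (A), $S\subseteq T$. By (B), $j$ is a cut of $w(a)$, of type $S$. As $\deg a>1$, we can write $a=c*_Ud$. By the induction hypothesis, the smallest cut of $w(a)$ is $\deg c$, of type $U$, so $U\subseteq S$ by (A). Thus $t=(c*_Ud)*_Tb$ with $U\subseteq T$, which contradicts normality.

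It follows that $w(t)$ determines $\deg a$, hence $T$, $w(a)$ and $w(b)$, hence $t$ by induction on the degree.
\end{proof}

\begin{theo}\label{main}
The morphism $\phi$ is injective: $(12)$ freely generates a quadri-subalgebra of $\FQSym$. Moreover, the normal monomials form a basis of $F$.
\end{theo}

\begin{proof}
By Propositions \ref{lead} and \ref{inj}, the images of the normal monomials have pairwise distinct smallest terms, so they are linearly independent. By Proposition \ref{span}, the normal monomials span $F$.
\end{proof}

{\bf Example.} The permutation $(351246)$ has the cut $1$, of type $\emptyset$, and the cut $2$, of type $\{L\}$. The first one gives the normal monomial $x\star(x\uparrow x)$. The second gives $(x\star x)\uparrow x$, which is not normal.

\section{Consequences}

\subsection{Dimensions and koszulity of $\Quad$}

The operad $\Quad$ is nonsymmetric, so its component $\Quad_n$ of arity $n$ is identified with the component of degree $n$ of $F$. The next result is due to Vallette \cite{Vallette}; see also \cite{Madariaga,Foissy}.

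\begin{cor}
The operad $\Quad$ is Koszul, and for all $n\geq1$:
$$\dim\Quad_n=\frac1n\sum_{i=0}^{n-1}\binom{3n}{n-1-i}\binom{n-1+i}{i}.$$
\end{cor}

\begin{proof}
A normal monomial is uniquely written $(\ldots(x*_{S_1}b_1)\ldots)*_{S_r}b_r$, with $r\geq0$, the $b_i$ normal, and $S_i\not\subseteq S_{i+1}$ for all $i<r$. The last condition says that $S_1,\ldots,S_r$ consists of an optional $\{L,R\}$, then a possibly empty alternating sequence of singletons, then an optional $\emptyset$. So $f=\sum_n\dim(\Quad_n)X^n$ satisfies:
$$f=X(1+f)\left(1+\frac{2f}{1-f}\right)(1+f)=X\frac{(1+f)^3}{1-f},$$
and Lagrange inversion gives the formula.

Take the $*_S$ as generators of $\Quad$. For the path-lexicographic order, the leading terms of the nine relations of Proposition \ref{rule} are their left sides. The monomials not divisible by these leading terms are the normal ones, and they form a basis. So these relations are a Gr\"obner basis. An operad with a quadratic Gr\"obner basis is Koszul \cite{Hoffbeck,DK}.
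\end{proof}

\subsection{Embedding into $\Dend\otimes\Dend$}

The nonsymmetric operad $\Dend$ has two binary generators $\prec$, $\succ$ and three relations:
\begin{align*}
(a\prec b)\prec c&=a\prec(b\prec c+b\succ c),\\
(a\succ b)\prec c&=a\succ(b\prec c),\\
(a\prec b+a\succ b)\succ c&=a\succ(b\succ c).
\end{align*}
There is a morphism of operads $\Theta:\Quad\longrightarrow\Dend\otimes\Dend$ given by:
\begin{align*}
{\nwarrow}&\mapsto{\prec}\otimes{\prec},&{\swarrow}&\mapsto{\prec}\otimes{\succ},&
{\searrow}&\mapsto{\succ}\otimes{\succ},&{\nearrow}&\mapsto{\succ}\otimes{\prec},
\end{align*}
because the identity in row $i$ and column $j$ of Definition \ref{quadri} becomes the tensor product of the $j$-th and $i$-th dendriform relations. In \cite{Foissy}, the conjecture is deduced from the injectivity of $\Theta$. The map $\psi$ of that paper also allows us to argue in the other direction.

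\begin{cor}
The morphism $\Theta$ is injective.
\end{cor}

\begin{proof}
Summing the columns, or the rows, of Definition \ref{quadri} shows that $(\leftarrow,\rightarrow)$ and $(\uparrow,\downarrow)$ are dendriform structures on $\FQSym_+$. We use them on the first and second factor of $\FQSym_+\otimes\FQSym_+$ respectively; this space becomes a quadri-algebra through $\Theta$.

Let $\sigma\in\Sym_{2k}$. If $\sigma$ is split, with odd part $\sigma'$ and even part $\sigma''$, put $\psi(\sigma)=Std(\sigma'')\otimes Std(\sigma')$, where $Std$ renumbers the letters $1,\ldots,k$ in their usual order. Otherwise, put $\psi(\sigma)=0$. For permutations $\alpha\in\Sym_{2k}$ and $\beta\in\Sym_{2l}$, a shuffle of $\alpha$ and $\beta[2k]$ is split exactly when $\alpha$ and $\beta$ are split and it is a shuffle of the odd parts followed by a shuffle of the even parts. The former supplies the first letter and the latter the last letter. So $\psi$ is a morphism of quadri-algebras.

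Now $\psi$ kills the permutations which are not split, and sends the split ones to distinct basis elements. As each $w(t)$ is split, Propositions \ref{span}, \ref{lead} and \ref{inj} show that $\psi\circ\phi$ is injective. For $t\in\Quad_n$, $\psi\circ\phi(t)$ is the value of $\Theta(t)$ on $n$ copies of $(1)\otimes(1)$. So $\Theta(t)=0$ implies $t=0$.
\end{proof}

\subsection{Other generators}

A multiple of $(1)$ cannot be a free generator, since $(1)\nwarrow(1)=0$. This is the only exception.

\begin{cor}
Any $h\in\FQSym_+$ which is not a multiple of $(1)$ freely generates a quadri-subalgebra.
\end{cor}

\begin{proof}
Let $h_d$ be the nonzero homogeneous component of $h$ of highest degree $d\geq2$. The values of a monomial of degree $n$ at $h$ and at $h_d$ differ by terms of degree $<dn$, so we may assume $h=h_d$. After rescaling, some $\sigma\in\Sym_d$ has coefficient $1$ in $h$. Renaming each letter $jd+\sigma(i)$ as $jd+i$, for $j\geq0$ and $1\leq i\leq d$, is an automorphism of the quadri-algebra $\bigoplus_{n\geq1}K\Sym_{dn}$. So we may assume $\sigma=(12\ldots d)$.

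Call a letter odd if it is congruent to $1$ modulo $d$, and even otherwise. Let $\lhd$ list the odd letters decreasingly, then the even letters increasingly. Shifts by multiples of $d$ preserve these notions. The permutation $\sigma$ is split, has both odd and even letters, and is the smallest element of $\Sym_d$; in particular, $h$ is $\sigma$ plus greater terms. Sections \ref{secsmall} and \ref{seccuts} now apply word for word, with $\phi(x)=h$, $w(x)=\sigma$, and $2j$, $2k$ replaced by $dj$, $dk$.
\end{proof}

\end{document}
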